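# Determinization of Min-Plus Tree Automata is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almagor, Arbel and Sheinvald proved that one can decide whether a min-plus automaton over words has a deterministic equivalent. We settle the same question for trees, with the opposite answer: it is undecidable, already for automata with 12 states. We also locate the border. Over a regular class of tree shapes, the problem is decidable exactly when the Strahler number is bounded. Over all trees, it is decidable for polynomially ambiguous automata. Finally, the gap criterion behind the word result becomes undecidable, on words, once irrational weights are allowed.

## 1 Introduction

A *min-plus automaton* puts integer weights on its transitions. A run costs the sum of its weights, and the value of an input is the cost of its cheapest accepting run. Some of these functions are computed by no deterministic automaton. The *determinizability problem* asks whether a given automaton has a deterministic equivalent.

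Over words, the problem goes back to Mohri [17]. It was solved for finitely ambiguous automata [13], then for polynomially ambiguous ones [12], and in full by Almagor, Arbel and Sheinvald [1]. The same authors have since given a primitive recursive algorithm [2], and have shown that equivalence to an unambiguous automaton is decidable too [3].

This leaves the problem for *weighted tree automata* (WTAs) [10]. A min-plus WTA is a dynamic program that computes a table of costs at each node of a tree. Determinizing it replaces these tables by finitely many states. The question has arisen in at least three fields:

- Table-driven code generators precompute all cost tables up to an additive shift, and this precomputation may diverge [19, 20].
- In language processing, WTAs are determinized to merge different derivations of the same tree [15, 7].
- In parameterized algorithms, having finitely many behaviors up to an additive shift is called *finite integer index* [5]. It is a main hypothesis of the meta-theorems on kernelization [6, 11].

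**Contribution and Paper Organization.** We prove four results.

1. **Determinizability of WTAs is undecidable** (Theorem 7.3). From a two-counter machine we build a 12-state WTA. If the machine halts, the WTA is determinizable. Otherwise it has no polynomially ambiguous equivalent, even up to a bounded additive error. Hence unambiguizability, termination of the table construction, and finite integer index on trees are all undecidable.
2. **The theorem of [1] extends exactly to bounded Strahler number** (Theorem 8.1). Over a regular class of tree shapes, determinizability is decidable if and only if the Strahler numbers in the class are bounded.
3. **Determinizability is decidable for polynomially ambiguous WTAs**, and so is unambiguizability (Theorem 9.3).
4. **Over words, boundedness of gaps is undecidable for weights in $\mathbb Z+\alpha\mathbb Z$**, for every irrational $\alpha$ (Theorem 10.2). For integer weights, this is the property decided in [1].

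Sections 2 and 3 give the intuition, and Section 4 lists what remains open. The proofs start in Section 5.

**Related Work.** To our knowledge, the largest class of WTAs for which determinizability was known to be decidable is that of finitely ambiguous automata, due to Paul [18]. Earlier, Büchse, May and Vogler [7] extended the twins criterion to trees.

Krob [14] showed that equivalence of min-plus word automata is undecidable. By [1], this does not by itself make determinizability undecidable.

Our reduction borrows three ideas. Checking a counter machine by runs that carry its counters with both signs follows [4]. A gap that grows by one per block, and is capped by the length of the block, appears in [1, Example 1]. A budget that grows only after a faithful simulation is familiar from reset nets [9]. The new step is to let the gap of a subtree pay for keeping the checking runs close together.

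Section 9 adapts the *victorious* cycles of [13, 12].

## 2 Tree Automata, Determinizability and Gaps

The *configuration* of a tree lists, for each state, the cheapest run that reaches this state at the root. If the differences between finite entries are bounded over all trees, then a deterministic automaton can store the configuration up to a shift. Over words, the converse holds once we ignore entries that can never lead to a minimal run. The proof in [1] shows that unbounded differences always have a finite witness, made of nested pumping.

Trees have another way of producing large differences.

**Example 2.1.** Take states $\mathsf{lo}$ and $\mathsf{hi}$, both reached at a leaf with weight $0$. A binary symbol has the transition $\sigma(\mathsf{lo},\mathsf{lo})\to\mathsf{lo}$ of weight $0$, and the transitions $\sigma(\mathsf{lo},\mathsf{hi})\to\mathsf{hi}$ and $\sigma(\mathsf{hi},\mathsf{lo})\to\mathsf{hi}$ of weight $1$. If $\mathsf{hi}$ is $g_1$ and $g_2$ above $\mathsf{lo}$ at the two children, then it is $1+\min(g_1,g_2)$ above $\mathsf{lo}$ at the parent. This gap is unbounded, yet it stays bounded when any one context is iterated.

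In the example, every increase needs several subtrees that already have a large gap. We make every increase need a long computation of a counter machine as well.

## 3 Rulers

A min-plus word automaton can check an alleged computation of a counter machine. It has runs whose weights are the counters and their negations, and a wrong test gives one of them a negative exit. These runs drift apart whether or not the machine halts. A reduction to determinizability must prevent this drift.

Suppose that at each step a run may *jump* to any other state at price $g$. Then all runs stay within about $g$ of each other. On a computation whose length is a small fraction of $g$, jumps are too expensive to matter, so the check is still exact.

A fixed price only lets us check short computations, so we take the price from a subtree. A *ruler* is a tree with two reachable states, $\mathsf{lo}$ and $\mathsf{hi}$, and its *length* is the gap between them. We attach a ruler to every step of the computation. An ordinary step reads it in state $\mathsf{lo}$, and a jump reads it in state $\mathsf{hi}$.

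A checked computation then becomes a new ruler. Rulers of length $g$ suffice to check about $g/J$ steps, for a constant $J$, and a correct computation of this length yields a ruler of length $g+1$. An incorrect computation never yields a ruler longer than the ones it contains. So rulers grow forever exactly when the machine runs forever. If they stop growing, the jumps bound all the other differences.

## 4 Discussion

Every automaton produced by the reduction is determinizable on the trees of Strahler number at most $k$, for every $k$ (Proposition 8.2). Iterating contexts, with any fixed depth of nesting, keeps the Strahler number bounded. Thus the nondeterminizability of these automata is invisible to the kind of pumping that is complete for words.

Two questions remain. We do not determine the complexity of the decidable cases. We also do not settle determinizability of *word* automata with real weights. There, bounded gaps may still leave infinitely many configurations, so Theorem 10.2 rules out the method of [1] without answering the question.

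## 5 Preliminaries

**A Reading Guide.** The undecidability proof consists of Lemma 5.1 and Sections 6 and 7. It uses no outside result except Fact 1 below. Sections 8, 9 and 10 are independent of one another.

**Weighted Tree Automata.** Trees are finite and are labeled over a finite ranked alphabet $\Sigma$. A WTA $\mathcal A=\langle Q,\Sigma,\Delta,\mathsf{fin}\rangle$ has a finite set $Q$ of states. The function $\Delta$ gives every transition $\sigma(q_1,\dots,q_k)\to q$ a weight in $\mathbb Z\cup\{\infty\}$, and $\mathsf{fin}:Q\to\mathbb Z\cup\{\infty\}$ gives final weights. Weights that we do not list are $\infty$.

**Runs.** A *run* on a tree $t$ labels its nodes by states, using transitions of finite weight. Its weight $\mathsf{wt}$ is the sum of these weights. It is *accepting* if its root state has finite final weight, and for accepting runs we count the final weight too. The value $\mathcal A(t)$ is the least weight of an accepting run, or $\infty$ if there is none. A run attaining it is *minimal*. The *domain* of $\mathcal A$ is the set of trees of finite value.

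A *context* $c$ is a tree with one hole in place of a leaf, and $c[t]$ is the result of filling the hole with $t$. A run $q\to q'$ on $c$ has $q$ at the hole and $q'$ at the root. The least weight of such a run is $\mathsf{mwt}(c,q\to q')$. A WTA is *trim* if each state occurs in some accepting run.

**Determinizability.** A WTA is *deterministic* if for all $\sigma,q_1,\dots,q_k$, at most one transition $\sigma(q_1,\dots,q_k)\to q$ has finite weight. It is *unambiguous*, *finitely ambiguous* or *polynomially ambiguous* if the number of accepting runs on a tree $t$ is at most one, a constant, or a polynomial in $|t|$, respectively. It is *determinizable* (*unambiguizable*) if some deterministic (unambiguous) WTA computes the same function.

**Configurations.** Let $\mathbf c_t(q)$ be the least weight of a run on $t$ with root state $q$, without the final weight. The *spread* of $t$ is the largest difference between two finite entries of $\mathbf c_t$. We say that $\mathcal A$ has *bounded spread* if one constant bounds the spread of all trees that have a run.

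**Lemma 5.1 (The Table Construction).** *A WTA of bounded spread is determinizable.*

*Proof.* As states, take the vectors $\mathbf c_t-\min\mathbf c_t$ for the trees $t$ that have a run. There are finitely many. Given a symbol $\sigma$ and states $v_1,\dots,v_k$, put
$$v(q)=\min_{q_1,\dots,q_k}\Big(\Delta(\sigma(q_1,\dots,q_k)\to q)+\sum_i v_i(q_i)\Big).$$
If $v$ has a finite entry, move to $v-\min v$ with weight $\min v$. By induction, the run on $t$ reaches $\mathbf c_t-\min\mathbf c_t$ with weight $\min\mathbf c_t$. Give $v$ the final weight $\min_q(v(q)+\mathsf{fin}(q))$. ∎

**Known Results.** We use four published theorems.

- **Fact 1** [16]. Halting of deterministic two-counter machines, started with both counters at zero, is RE-complete.
- **Fact 2** [3], using [1]. It is decidable whether a min-plus word automaton with integer weights has an unambiguous equivalent.
- **Fact 3** [18]. Determinizability is decidable for finitely ambiguous WTAs, and in particular for unambiguous ones. (The statement in [18] is for max-plus automata; negate the weights.)
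- **Fact 4** [8]. Given a monadic second-order (MSO) formula $\varphi(X)$, it is decidable whether there is $N$ such that every finite tree satisfying $\exists X\,\varphi(X)$ satisfies $\varphi(X)$ for some $X$ with $|X|\le N$. This is a special case of boundedness for cost MSO.

The following lemma is proved by standard arguments in Appendix A.

**Lemma 5.2 (Comparison).** *Let $\mathcal A$ be a WTA and $\mathcal U$ an unambiguous WTA. It is decidable whether they are equivalent. If they have the same domain, it is decidable whether $|\mathcal A-\mathcal U|$ is bounded on it, and if so, an unambiguous WTA equivalent to $\mathcal A$ can be computed.*

## 6 The Ruler Construction

### 6.1 Commands

Fix a deterministic two-counter machine $\mathcal M$. Its locations are natural numbers, and it starts in location $0$. Every non-halting location has an instruction of the form "increment $x_j$ and go to $\ell'$" or "if $x_j=0$ go to $\ell'$, and otherwise decrement $x_j$ and go to $\ell''$". A *command* is an increment instruction or one branch of a test.

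We describe the machine by a vector $x=(x_0,x_1,x_2)\in\mathbb Z^3$, where $x_0$ is the location. Let $\Phi=\{\pm x_0,\pm x_1,\pm x_2\}$, a set of six linear forms.

A command $a$ has an *effect* $d_a\in\mathbb Z^3$ and a *guard* $G_a\subseteq\Phi\times\mathbb Z$, where $(r,c)$ stands for the inequality $r(x)\ge c$. The guard says that $x_0$ is the location of $a$. For a branch of a test, it also says that $x_j=0$ or that $x_j\ge1$. Let $W\ge1$ bound all the numbers $|r(d_a)|$ and $|c|$, and put $J=2W$.

For a word $a_1\cdots a_n$ of commands, write $x^i=d_{a_1}+\dots+d_{a_i}$. The word is *valid* if $x^{i-1}$ satisfies $G_{a_i}$ for all $i$. The valid words are the prefixes of the computation of $\mathcal M$. So if $\mathcal M$ halts in $T$ steps, they have length at most $T$. Otherwise there is a valid word of every length.

### 6.2 The Automaton

The alphabet has two leaf symbols, $\mathsf{nil}$ and $\mathsf{start}$. Its binary symbols are $\mathsf{end}$, $\mathsf{pick}$, $\mathsf{sum}$ and the commands. There are three sorts of trees:
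$$
\begin{aligned}
\textit{ruler}&::=\mathsf{nil}\mid \mathsf{end}(\textit{trace},\textit{ruler})\\
\textit{trace}&::=\mathsf{start}\mid a(\textit{trace},\textit{ruler})\\
\textit{total}&::=\mathsf{pick}(\textit{ruler},\textit{ruler})\mid\mathsf{sum}(\textit{total},\textit{total}).
\end{aligned}
$$

The WTA $\mathcal A_{\mathcal M}$ has 12 states. Rulers reach $\mathsf{lo}$ and $\mathsf{hi}$. Traces reach the six forms of $\Phi$, a *baseline* state $z$, an *error* state $e$, and a *progress* state $p$. Totals reach $f$, the only accepting state, and $\mathsf{fin}(f)=0$.

Put $H=\Phi\cup\{z,e\}$. The transitions are as follows, where $a$ ranges over the commands.

| Role | Transition | Weight |
|---|---|---|
| leaf | $\mathsf{nil}\to\mathsf{lo}$ and $\mathsf{nil}\to\mathsf{hi}$ | $0$ |
| leaf | $\mathsf{start}\to q$, for $q\in H\cup\{p\}$ | $0$ |
| step | $a(z,\mathsf{lo})\to z$ and $a(e,\mathsf{lo})\to e$ | $0$ |
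| step | $a(r,\mathsf{lo})\to r$, for $r\in\Phi$ | $r(d_a)$ |
| step | $a(p,\mathsf{lo})\to p$ | $J$ |
| check | $a(r,\mathsf{lo})\to e$, for $(r,c)\in G_a$ | $-c$ |
| jump | $a(q,\mathsf{hi})\to q'$, for $q\in H$ and $q'\in H\setminus\{z\}$ | $J$ |
| jump | $a(q,\mathsf{hi})\to z$, for $q\in H$ | $J+1$ |
| cap | $a(z,\mathsf{hi})\to p$ | $0$ |
| end | $\mathsf{end}(p,\mathsf{lo})\to y$ and $\mathsf{end}(e,\mathsf{hi})\to y$, for $y\in\{\mathsf{lo},\mathsf{hi}\}$ | $1$ |
| end | $\mathsf{end}(z,\mathsf{lo})\to\mathsf{lo}$ | $0$ |
| total | $\mathsf{pick}(\mathsf{lo},\mathsf{hi})\to f$, $\mathsf{pick}(\mathsf{hi},\mathsf{lo})\to f$ and $\mathsf{sum}(f,f)\to f$ | $0$ |

A tree of one of the three sorts reaches exactly the states of its sort, and other trees have no run. For a ruler $u$, put
$$\lambda(u)=\mathbf c_u(\mathsf{lo}),\qquad g(u)=\mathbf c_u(\mathsf{hi})-\mathbf c_u(\mathsf{lo}).$$
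We call $g(u)$ the *length* of $u$. Every transition to $\mathsf{hi}$ has a copy to $\mathsf{lo}$, so $g(u)\ge0$.

### 6.3 The Length of a Ruler

Let $\tau$ be a trace. Write $\tau_0=\mathsf{start}$, $\tau_i=a_i(\tau_{i-1},u_i)$ and $\tau=\tau_n$, and put $g_i=g(u_i)$. For a state $q\in H\cup\{p\}$, define the number
$$q_i=\mathbf c_{\tau_i}(q)-\lambda(u_1)-\dots-\lambda(u_i).$$
All these numbers are $0$ for $i=0$. Let $\mu_i=\min_{q\in H}q_i$. Let $j_i=\mu_{i-1}+g_i+J$, which is the value offered by the best jump at step $i$. The table gives
$$
\begin{aligned}
z_i&=\min\{z_{i-1},\ j_i+1\},\\
r_i&=\min\{r_{i-1}+r(d_{a_i}),\ j_i\}\qquad\text{for } r\in\Phi,\\
e_i&=\min\big(\{e_{i-1},\ j_i\}\cup\{r_{i-1}-c:(r,c)\in G_{a_i}\}\big),\\
p_i&=\min\{p_{i-1}+J,\ z_{i-1}+g_i\}.
\end{aligned}
\tag{1}
$$
For rulers $u$ and $v$ it also gives
$$g(\mathsf{end}(\tau,u))=\max\big\{0,\ 1+\min\{p_n,\ e_n+g(u)\}-z_n\big\},\tag{2}$$
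$$\mathcal A_{\mathcal M}(\mathsf{pick}(u,v))=\lambda(u)+\lambda(v)+\min\{g(u),g(v)\}.\tag{3}$$

The next lemma assumes nothing about the rulers $u_i$, so it also covers traces on which jumps are cheap.

**Lemma 6.1 (Growth Requires a Valid Word).** *If $g(\mathsf{end}(\tau,u))>g(u)$, then $a_1\cdots a_n$ is valid and*
$$g(\mathsf{end}(\tau,u))\le 1+\min\{Jn,\ g(u)\}.$$
*If in addition $n\ge1$, then $g(\mathsf{end}(\tau,u))\le1+g_n$.*

*Proof.* If $e_n\le z_n-1$, then (2) gives $g(\mathsf{end}(\tau,u))\le g(u)$. Hence $e_n\ge z_n$.

By (1), the sequences $z_i$ and $e_i$ start at $0$ and never increase. Suppose $z_n<0$. Then $z_n=j_i+1$ for some $i$, so $e_n\le e_i\le j_i=z_n-1$, a contradiction. Thus $z_i=e_i=0$ for all $i$.

By (1), we have $r_i\le r(x^i)$ for all $r\in\Phi$ and all $i$. So for $(r,c)\in G_{a_i}$,
$$r(x^{i-1})-c\ \ge\ r_{i-1}-c\ \ge\ e_i=0.$$
The word is therefore valid.

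Finally, (1) gives $p_n\le Jn$, and also $p_n\le g_n$ when $n\ge1$. Both bounds now follow from (2). ∎

**Lemma 6.2 (A Valid Word Gives Growth).** *Let $u$ be a ruler of length $g$, and suppose that there is a valid word of length $n=\lceil g/J\rceil$. Then there is a ruler of length $g+1$.*

*Proof.* Let $\tau$ be the trace of this word with $u_i=u$ for all $i$. We claim that for $0\le i\le n$,
$$z_i=e_i=0,\qquad r_i=r(x^i)\ \text{ for } r\in\Phi,\qquad p_i=\min\{Ji,g\}.$$

This holds for $i=0$. Assume it for $i-1$, so that $\mu_{i-1}\ge-W(i-1)$. Since $g+J\ge Jn\ge 2Wi$, we get
$$j_i\ \ge\ 2Wi-W(i-1)\ >\ Wi\ \ge\ |r(x^i)|\qquad\text{for all }r\in\Phi.$$
So no minimum in (1) is attained by a jump. The terms $r_{i-1}-c$ are nonnegative because the word is valid. This gives the values of $z_i$, $e_i$ and $r_i$. Also,
$$p_i=\min\{\min\{J(i-1),g\}+J,\ g\}=\min\{Ji,g\},$$
which proves the claim.

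In particular $p_n=g$, so $\mathsf{end}(\tau,u)$ has length $g+1$ by (2). ∎

## 7 Determinizability of WTAs is Undecidable

### 7.1 If the Rulers are Bounded, Then the Spread is Bounded

**Lemma 7.1.** *Let $B\in\mathbb N$, and let $t$ be a tree with a run. If all rulers that occur as subtrees of $t$ have length at most $B$, then the spread of $t$ is at most $2B+2J+1$.*

*Proof.* This is immediate for rulers and totals, so let $t$ be a trace. By (1), for $i\ge1$ and $q\in H$,
$$\mu_{i-1}-W\ \le\ q_i\ \le\ \mu_{i-1}+B+J+1.$$
Hence $q_i-\mu_i\le D$ for all $i\ge0$ and $q\in H$, where $D=B+J+W+1$.

It remains to bound $p_i$. Induction on (1) gives $p_i\ge z_i\ge\mu_i$. In the other direction, for $i\ge1$,
$$p_i\ \le\ z_{i-1}+B\ \le\ \mu_{i-1}+D+B\ \le\ \mu_i+W+D+B.$$
Since $W+D+B=2B+2J+1$, the lemma follows. ∎

### 7.2 If the Rulers are Unbounded, Then the Ambiguity is Exponential

By (3), every $\mathsf{pick}$ node has to find the shorter of two rulers. Finitely many states cannot tell which one it is, so an automaton must keep both options open at every such node.

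**Lemma 7.2.** *Suppose that there are rulers of unbounded length. Let $\mathcal B$ be a WTA and $C\in\mathbb N$, with $|\mathcal B(t)-\mathcal A_{\mathcal M}(t)|\le C$ for every total $t$. Then $\mathcal B$ is not polynomially ambiguous.*

*Proof.* By the pigeonhole principle, there are rulers $u$ and $v$ on which $\mathcal B$ reaches the same set of states, and such that $g(v)-g(u)>4C$.

Fix $m\ge1$. Join $m$ nodes labeled $\mathsf{pick}$ by $m-1$ nodes labeled $\mathsf{sum}$. This leaves $2m$ *slots* for rulers. For $\varepsilon\in\{0,1\}^m$, let $t_\varepsilon$ be the total whose $i$-th $\mathsf{pick}$ has children $(u,v)$ if $\varepsilon_i=0$, and $(v,u)$ otherwise. By (3), all these trees have the same value
$$V=m\,(\lambda(u)+\lambda(v)+g(u))$$
under $\mathcal A_{\mathcal M}$. Choose a minimal run of $\mathcal B$ on each $t_\varepsilon$, and call its tuple of states at the slots the *profile* of $\varepsilon$.

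We claim that the profiles are distinct. Suppose that $\varepsilon$ and $\varepsilon'$ have the same profile and $\varepsilon_i\ne\varepsilon'_i$. Exchange the left children of the $i$-th $\mathsf{pick}$ between the two trees, together with the runs on them. We obtain accepting runs on two new trees, and their weights sum to at most $2V+2C$.

In one new tree the $i$-th $\mathsf{pick}$ has children $(u,u)$, and in the other it has $(v,v)$. By (3), their values under $\mathcal A_{\mathcal M}$ sum to $2V+g(v)-g(u)$. Their values under $\mathcal B$ therefore sum to more than $2V+2C$, a contradiction.

Now put $u$ in all slots. Since $u$ and $v$ reach the same states of $\mathcal B$, each of the $2^m$ profiles occurs in an accepting run on this tree. The tree has $O(m)$ nodes, so $\mathcal B$ is not polynomially ambiguous. ∎

### 7.3 The Main Theorem

**Theorem 7.3.** *Let $\mathcal M$ be a two-counter machine.*

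1. *If $\mathcal M$ halts, then $\mathcal A_{\mathcal M}$ has bounded spread and is determinizable.*
2. *Otherwise, no polynomially ambiguous WTA computes $\mathcal A_{\mathcal M}$, even up to a bounded additive error.*

*Consequently, determinizability of WTAs is undecidable. It is RE-complete, already for 12 states and symbols of rank at most 2.*

*Proof.* Suppose that $\mathcal M$ halts in $T$ steps. Lemma 6.1 gives
$$g(\mathsf{end}(\tau,u))\le\max\{g(u),\ JT+1\}.$$
Since $g(\mathsf{nil})=0$, all rulers have length at most $JT+1$. Item 1 follows from Lemmas 7.1 and 5.1.

Suppose that $\mathcal M$ does not halt. Starting from $\mathsf{nil}$, Lemma 6.2 produces a ruler of every length. Item 2 follows from Lemma 7.2.

Deterministic WTAs are polynomially ambiguous, so $\mathcal A_{\mathcal M}$ is determinizable if and only if $\mathcal M$ halts. Fact 1 gives RE-hardness. For membership in RE, enumerate the deterministic WTAs and test each for equivalence by Lemma 5.2. ∎

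Say that $\mathcal A$ has *finite integer index* if the following equivalence has finitely many classes: $t\equiv t'$ when there is $k\in\mathbb Z$ such that $\mathcal A(c[t])=\mathcal A(c[t'])+k$ for all contexts $c$. This is the notion of [5], with rooted labeled trees in place of boundaried graphs.

**Corollary 7.4.** *Each of the following properties of a WTA is undecidable:*

1. *having an unambiguous equivalent, and likewise a finitely or polynomially ambiguous one;*
2. *having bounded spread, that is, termination of the table construction;*
3. *having finite integer index.*

*Moreover, the size of a smallest deterministic equivalent is not bounded by any computable function of the input.*

*Proof.* If $\mathcal M$ halts, then $\mathcal A_{\mathcal M}$ has all these properties. For the third, note that two trees are equivalent whenever their configurations differ by a shift.

If $\mathcal M$ does not halt, the first two fail by Theorem 7.3. For the third, let $u,u'$ be rulers and let $v$ be longer than both. By (3), the contexts $\mathsf{pick}(\square,\mathsf{nil})$ and $\mathsf{pick}(\square,v)$ show that $u\equiv u'$ implies $g(u)=g(u')$. So there are infinitely many classes.

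A computable bound on the size would make the enumeration in Theorem 7.3 finite, and determinizability would be decidable. ∎

Appendix B shows that weights $0$ and $1$ suffice, at the cost of more states. Negating all weights gives the same results for max-plus automata.

## 8 The Border is the Strahler Number

In this section all symbols have rank $0$ or $2$. A *shape* is an unlabeled binary tree. The *Strahler number* of a leaf is $0$. If the children of a node have Strahler numbers $s_1$ and $s_2$, then the node has
$$\max\{s_1,\ s_2,\ 1+\min\{s_1,s_2\}\}.$$
We write $\mathsf{str}(t)$ for the number at the root. Words correspond to combs, whose Strahler number is at most $1$.

Let $\mathcal S$ be a class of shapes. A WTA is *determinizable over $\mathcal S$* if some deterministic WTA agrees with it on all trees whose shape is in $\mathcal S$.

**Theorem 8.1.** *Let $\mathcal S$ be a regular class of shapes. Determinizability over $\mathcal S$ is decidable if and only if the Strahler numbers in $\mathcal S$ are bounded. The undecidability half holds even if $\mathcal S$ is not regular.*

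*Proof.* **Unbounded Strahler numbers.** We extend $\mathcal A_{\mathcal M}$ so that it can skip parts of a tree. Add a state $\bot$ and the following transitions of weight $0$, for every state $q$ including $\bot$:
$$\mathsf{blank}\to\bot,\qquad\mathsf{left}(q,\bot)\to q,\qquad\mathsf{right}(\bot,q)\to q.$$
The only new configuration is supported on $\bot$. So if $\mathcal M$ halts, the extension has bounded spread and is determinizable.

Let $t$ be a tree of height at most $h$, and consider a shape of Strahler number at least $h$. We claim that the shape can be labeled to have the configuration of $t$. If $t$ is a leaf, place it at any leaf of the shape. Otherwise, a lowest node of Strahler number at least $h$ has two children of Strahler number $h-1$. Place the root of $t$ there, and label the two subtrees by induction. In both cases, use the three new symbols to skip the rest of the shape.

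Suppose now that $\mathcal M$ does not halt, and that a deterministic WTA $\mathcal D$ with $N$ states agrees with the extension over $\mathcal S$. Take rulers $u_0,\dots,u_{N^2}$ of distinct lengths, and let $h$ bound their heights. Some shape in $\mathcal S$ has a node whose two children both have Strahler number at least $h$. Label this node $\mathsf{pick}$, and skip everything outside its subtree.

For each $i$, fix labelings $L_i$ and $R_i$ of its left and right subtrees with the configuration of $u_i$. Let $t_{ij}$ be the tree that uses $L_i$ and $R_j$. There are $i\ne j$ such that $\mathcal D$ reaches the same state on $L_i$ and $L_j$, and the same state on $R_i$ and $R_j$. Then
$$\mathcal D(t_{ii})+\mathcal D(t_{jj})=\mathcal D(t_{ij})+\mathcal D(t_{ji}).$$
By (3), this says that $g(u_i)+g(u_j)=2\min\{g(u_i),g(u_j)\}$, which is false.

**Strahler numbers at most $k$.** Take the product of the input with a deterministic automaton for $\mathcal S$, and call it $\mathcal A$. It has value $\infty$ outside $\mathcal S$, and we must decide whether it is determinizable.

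We write trees in postfix notation, more complex subtree first, as in [21]. A leaf is encoded by its label, and
$$\mathsf{enc}(\sigma(t_1,t_2))=\begin{cases}\mathsf{enc}(t_1)\,\mathsf{enc}(t_2)\,(\sigma,1)&\text{if }\mathsf{str}(t_1)\ge\mathsf{str}(t_2),\\ \mathsf{enc}(t_2)\,\mathsf{enc}(t_1)\,(\sigma,2)&\text{otherwise.}\end{cases}$$
By induction, evaluating $\mathsf{enc}(t)$ needs a stack of height at most $\mathsf{str}(t)+1$. So a word automaton $\mathcal W$ can simulate $\mathcal A$ by keeping the stack in its state. Each stack entry holds a state of $\mathcal A$ and a Strahler number, and the numbers are used to check the order of the subtrees.

Accepting runs of $\mathcal W$ on $\mathsf{enc}(t)$ correspond bijectively to accepting runs of $\mathcal A$ on $t$, with equal weights. Other words are rejected. The same translation turns an unambiguous equivalent of $\mathcal A$ into one of $\mathcal W$.

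Conversely, let $\mathcal U$ be an unambiguous equivalent of $\mathcal W$. Every subtree $s$ is encoded by a contiguous factor. A WTA can therefore label $s$ with $\mathsf{str}(s)\le k$ and with the states of $\mathcal U$ before and after this factor, and pay for the last letter of the factor. Accepting runs again correspond bijectively, so this is an unambiguous equivalent of $\mathcal A$.

By Fact 2, we can thus decide whether $\mathcal A$ is unambiguizable. If it is not, then it is not determinizable. If it is, find an unambiguous equivalent by enumeration, using Lemma 5.2, and apply Fact 3. ∎

**Proposition 8.2.** *For every $\mathcal M$ and $k$, the WTA $\mathcal A_{\mathcal M}$ is determinizable over the shapes of Strahler number at most $k$.*

*Proof.* We show by induction that $g(v)\le\mathsf{str}(v)$ for every ruler $v$. This holds for $\mathsf{nil}$, so let $v=\mathsf{end}(\tau,u)$. If $g(v)\le g(u)$, we are done. Otherwise apply Lemma 6.1. For $n=0$ it gives $g(v)\le1\le\mathsf{str}(v)$. For $n\ge1$ it gives
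$$g(v)\le1+\min\{g_n,g(u)\}\le1+\min\{\mathsf{str}(\tau),\mathsf{str}(u)\}\le\mathsf{str}(v).$$

By Lemma 7.1, the spread is bounded on trees of Strahler number at most $k$. Take the product with a deterministic automaton that computes the Strahler number and has no run once it exceeds $k$. Lemma 5.1 applies to this product. ∎

## 9 Determinizability of Polynomially Ambiguous WTAs is Decidable

Let $\mathcal A$ be a trim, polynomially ambiguous WTA. We use the bound on ambiguity only through the following consequence.

> **(U)** For every context $c$ and state $q$, there is at most one run $q\to q$ on $c$.

Indeed, two such runs would give $2^n$ runs $q\to q$ on $c^n$, and all of them extend to accepting runs on one tree of size $O(n)$.

The plan is to compute finitely many unambiguous candidates, such that if $\mathcal A$ is unambiguizable, then it is at bounded distance from one of them.

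### 9.1 Minimal Runs are Locally Almost Minimal

We write $\rho|_y$ for the restriction of a run $\rho$ to a part $y$ of a tree. The final weight belongs to the outermost part.

**Lemma 9.1.** *If $\mathcal A$ is unambiguizable, then there is $K$ such that for every tree $t=d[c[s]]$, every minimal run $\rho$ on $t$ and every accepting run $\rho'$ on $t$,*
$$\mathsf{wt}(\rho|_c)\le\mathsf{wt}(\rho'|_c)+K.$$

*Proof.* Let $\mathcal U$ be an unambiguous equivalent. For each pair of a state of $\mathcal A$ and a state of $\mathcal U$, fix a tree with a run to each of the two states, if one exists. Also fix a context with an accepting run from each of them, if one exists. Let $K_0$ bound the absolute weights of these finitely many fixed runs.

Let $\nu$ be the accepting run of $\mathcal U$ on $t$. We claim that for every accepting run $\eta$ of $\mathcal A$ on $t$ and every part $y\in\{d,c,s\}$,
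$$\mathsf{wt}(\nu|_y)\le\mathsf{wt}(\eta|_y)+4K_0.$$
To see this, keep $y$. Replace what lies above and below it by the fixed context and tree for the states of $\eta$ and $\nu$ at the cuts. Both runs become accepting runs on the new tree. The run of $\mathcal U$ is the only accepting one, so its weight is the value of that tree, which is at most the weight of the run of $\mathcal A$. At most four fixed runs are involved, and the claim follows.

The runs $\rho$ and $\nu$ have the same total weight. The claim for $\eta=\rho$ on $d$ and on $s$ therefore gives $\mathsf{wt}(\rho|_c)\le\mathsf{wt}(\nu|_c)+8K_0$. The claim for $\eta=\rho'$ on $c$ completes the proof, with $K=12K_0$. ∎

### 9.2 Loops and Victorious Pairs

Consider a node in an accepted tree, and write the tree as $d[s]$, where $s$ is the subtree at that node. The *type* of the node is $\theta=(R,C)$. Here $R$ is the set of states reachable on $s$, and $C$ is the set of states from which $d$ has an accepting run. The accepting runs use exactly the states of $R\cap C$ at this node.

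A *$\theta$-loop* is a context $c$ such that, under the relation "$c$ has a run $q\to q'$", the image of $R$ is $R$ and the preimage of $C$ is $C$. If we insert any sequence of $\theta$-loops between $d$ and $s$, the tree stays accepted and all the cuts have type $\theta$. Every run on one of these loops between states of $R\cap C$ then extends to an accepting run.

The *pattern* of a $\theta$-loop $c$ is the directed graph on $R\cap C$ with an edge $(q,q')$ whenever $c$ has a run $q\to q'$. It contains a cycle, since $d[c^n[s]]$ is accepted for all $n$. Call an edge *cyclic* if it lies on a cycle. By (U), applied to a power of $c$, each cyclic edge is realized by exactly one run on $c$. Let $\mathsf{best}(c)$ be the minimum of $\mathsf{mwt}(c,q\to q')$ over all edges of the pattern.

**Lemma 9.2 (A Victorious Pair).** *Suppose that $\mathcal A$ is unambiguizable, and let $K$ be as in Lemma 9.1. Let $\theta$ be a type and $\beta$ the pattern of some $\theta$-loop. Then $\beta$ has a cyclic edge $(q,q')$ such that every $\theta$-loop $c$ with pattern $\beta$ satisfies*
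$$\mathsf{mwt}(c,q\to q')\le\mathsf{best}(c)+K.$$

*Proof.* Suppose not. Let $P$ be the set of states on cycles of $\beta$, and let $k=|Q|!$. For each $q\in P$, choose a closed walk of length $k$ from $q$, and let $(q,q^+)$ be its first edge. By assumption, there is a $\theta$-loop $c_q$ with pattern $\beta$ such that
$$\mathsf{mwt}(c_q,q\to q^+)>\mathsf{best}(c_q)+K.$$

Let $c$ be the composition of the blocks $c_q^{\,k}$ for $q\in P$, in any order. Fix $q\in P$. All loops in $c$ have pattern $\beta$, so following the walk of $q$ in every block gives a run $\eta_q:q\to q$ on $c$. This run crosses a copy of $c_q$ from $q$ to $q^+$.

Take $d$ and $s$ with type $\theta$ at the cut, and a minimal run $\rho$ on $d[c^{|Q|}[s]]$. At two of the $|Q|+1$ cuts around the copies of $c$, the run $\rho$ has the same state $q$. Between them it traces a closed walk in $\beta$, so $q\in P$. By (U), this part of $\rho$ is a repetition of $\eta_q$.

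Thus $\rho$ pays more than $\mathsf{best}(c_q)+K$ on some copy of $c_q$. Another accepting run pays $\mathsf{best}(c_q)$ on the same copy, which contradicts Lemma 9.1. ∎

### 9.3 The Algorithm

**Theorem 9.3.** *Unambiguizability and determinizability are decidable for polynomially ambiguous WTAs.*

*Proof.* **Step 1: decomposing a tree.** Let $t$ be accepted, and label its nodes by their types. Start at the root $v$, of type $\theta$. Let $v'$ be the first node of type $\theta$ in the postorder of the subtree at $v$. If $v'\ne v$, the context between $v$ and $v'$ is a $\theta$-loop, which we record. Record also the single node $v'$, and continue recursively at its children.

No proper descendant of $v'$ has type $\theta$, so the recursion has depth at most $4^{|Q|}$. Hence $t$ is partitioned into loops and single nodes, and their number is bounded independently of $t$.

**Step 2: the candidates.** A *selector* $\chi$ chooses a cyclic edge for each pair $(\theta,\beta)$, where $\theta=(R,C)$ is a pair of sets of states and $\beta$ is a graph on $R\cap C$ with a cycle. There are finitely many selectors. Let $f_\chi(t)$ be the sum, over the loops of $t$, of the weight of the unique run that realizes the chosen edge.

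The types, the decomposition, the patterns and these runs form a uniquely determined annotation of $t$. Its correctness is MSO-definable, so a deterministic tree automaton can check it. A WTA that guesses the annotation, checks it, and pays for the annotated transitions is unambiguous. We can thus construct an unambiguous WTA for $f_\chi$ with the domain of $\mathcal A$.

**Step 3: the test.** We claim that $\mathcal A$ is unambiguizable if and only if $|\mathcal A-f_\chi|$ is bounded for some $\chi$. The "if" direction is part of Lemma 5.2.

For the other direction, let $\chi$ choose the edges of Lemma 9.2. On each loop $c$ of $t$, the function $f_\chi$ pays between $\mathsf{best}(c)$ and $\mathsf{best}(c)+K$. By Lemma 9.1, so does a minimal run of $\mathcal A$. There are boundedly many loops and single nodes, so the difference is bounded.

Lemma 5.2 decides the condition for each $\chi$, and produces an unambiguous equivalent when it holds. Fact 3 then decides determinizability. ∎

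## 10 Words with Irrational Weights

In this section automata read words. They have a set of initial states, and all their states are accepting. As in [1], an automaton has *bounded gaps* if there is $B$ with the following property: for every word $xy$, a minimal run on $xy$ is, after reading $x$, at most $B$ above the cheapest run on $x$. Bounded spread implies bounded gaps.

Fix an irrational $\alpha$, without loss of generality in $(0,1)$. A weight in $\mathbb Z+\alpha\mathbb Z$ is given as a pair of integers. Rulers were needed because the checking runs move far apart. We now store a counter value $n$ as $n\alpha$ modulo $1$. The runs then stay close, and jumps can have a constant price.

**Blocks.** Fix a two-counter machine $\mathcal M$. A letter consists of three things:

- a command;
- for each counter, a *claim* that it is zero or nonzero just before the command;
- a *carry* $\kappa\in\{-1,0,1\}^2$.

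A *block* is a word that follows the control flow from location $0$, takes the branches that its own claims dictate, and claims that a counter is nonzero right after each increment of it. Blocks form a regular language. A block is *valid* if all its claims are true, in which case its commands are a prefix of the computation of $\mathcal M$.

Along a block, a vector $y\in\mathbb R^2$ starts at $0$. Each letter adds $\kappa$ plus $\alpha$ times its effect on the counters. Thus $y_j\equiv\alpha x_j\pmod 1$. A block is *honest* if it is valid and keeps $y$ in $[0,1)^2$. Every prefix of the computation of $\mathcal M$ has an honest block.

**Lemma 10.1.** *One can construct a word automaton $\mathcal G$ with initial weights and bounded spread, and with two states $z$ and $e$ whose values $z(w)$ and $e(w)$ after a block $w$ satisfy the following.*

1. *If $e(w)>z(w)$, then $z(w)=0$ and $w$ is valid.*
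2. *If $w$ is honest, then $z(w)=0$ and $0<e(w)\le1$.*

*Proof.* Define two numbers, using the value of $y_j$ at the time of each claim.

- Let $b(w)$ be the minimum of $1$ and of all $y_j$ and $1-y_j$ at claims "$x_j\ne0$".
- Let $b'(w)$ be the minimum of $0$ and of all $y_j$ and $-y_j$ at claims "$x_j=0$".

Each is computed by an automaton whose states track the listed quantities and may move, at a matching claim, to a sink with loops of weight $0$. The two sinks have initial weights $1$ and $0$. In the product automaton, the pair $e$ of sinks has value $b(w)+b'(w)$.

Suppose that $w$ is invalid, and consider its first false claim. If it says $x_j\ne0$, then $y_j$ is an integer, so $b(w)\le0$. If it says $x_j=0$, then $x_j=n>0$. Just after the counter first reached $n$, it was claimed to be nonzero, and $y_j$ had the same value modulo $1$. Hence
$$b(w)\le\operatorname{dist}(n\alpha,\mathbb Z)\le-b'(w).$$
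In both cases $b(w)+b'(w)\le0$.

If $w$ is honest, then $b'(w)=0$, and $0<b(w)\le1$ because $\alpha$ is irrational. Moreover, all states of the product have values in $[-1,2]$ throughout.

To obtain $\mathcal G$, add a state $z$ with initial weight $0$ and loops of weight $0$. On every letter, also add a jump of weight $3$ from every state to every state, keeping the cheaper of any two parallel transitions. After each letter, all values are within a constant of the previous minimum, so the spread is bounded. On an honest block a jump offers at least $2$ and changes nothing. This proves Item 2.

For Item 1, suppose $z(w)<0$. Then the cheapest run to $z$ uses a jump. Redirecting its last jump to $e$ shows that $e(w)\le z(w)$. If instead $z(w)=0$ and $w$ is invalid, then $e(w)\le b(w)+b'(w)\le0$. ∎

**Theorem 10.2.** *For every irrational $\alpha$, it is undecidable whether a min-plus word automaton with weights in $\mathbb Z+\alpha\mathbb Z$ has bounded gaps.*

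*Proof.* The automaton reads blocks enclosed in brackets. A product with a deterministic automaton enforces the format, and does not increase the spread. The states are two initial states $\mathsf{lo}$ and $\mathsf{hi}$, a low and a high copy of $\mathcal G$, and a state $p$. The transitions are as follows.

- On an opening bracket, $\mathsf{lo}$ enters the low copy and $\mathsf{hi}$ enters the high copy, paying the initial weights. Also, $\mathsf{lo}$ moves to $p$ with weight $0$.
- On each letter of a block, both $p$ and the high copy of $z$ may move to $p$ with weight $1$.
- On a closing bracket, $p$ and the high copy of $e$ move to both $\mathsf{hi}$ and $\mathsf{lo}$, and the low copy of $z$ moves to $\mathsf{lo}$. These transitions have weight $0$.
- A further letter $\#$ can be read only from $\mathsf{hi}$, on a loop of weight $0$.

Normalize $\mathsf{lo}$ to $0$ before a block $w$, and let $g\ge0$ be the value of $\mathsf{hi}$. Let $p(w)\le|w|$ be the value of $p$ after $w$. After the closing bracket, the gap between $\mathsf{hi}$ and $\mathsf{lo}$ is
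$$g'=\max\{0,\ \min\{g+e(w),\ p(w)\}-z(w)\}.$$

Suppose that $\mathcal M$ halts in $T$ steps. Lemma 10.1 gives $g'\le\max\{g,T\}$, so $g\le T$ always. Inside a block, the high copy is the low copy shifted by $g$. The value of $p$ is at least that of the low $z$, and at most $g+1$ above the previous value of the low $z$. Since $\mathcal G$ has bounded spread, its values change by a bounded amount per letter. The whole automaton therefore has bounded spread.

Suppose that $\mathcal M$ does not halt, and let $w$ be an honest block of length $n$. Then $p(w)=\min\{n,g+1\}$, so $g'=\min\{g+e(w),\ n\}$. Since $e(w)>0$, repeating this block raises the gap to $n$. Reading $\#$ then forces the minimal run through $\mathsf{hi}$. As $n$ is arbitrary, the gaps are unbounded. ∎

For $\alpha=\log2/\log3$, multiplying the weights by $\log 3$ turns them into logarithms of rational numbers. The theorem thus also applies to $(\max,\times)$ automata with positive rational weights, with ratios in place of gaps.

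## A Comparing a WTA with an Unambiguous WTA

We prove Lemma 5.2. Domains are regular tree languages, so we can check that they are equal. Since $\mathcal U$ is unambiguous, the product automaton with subtracted weights computes $h=\mathcal A-\mathcal U$ on the common domain. Trim it, and let $n$ be its number of states.

**The lower bound.** Let $\pi(q)$ be the infimum of the weights of runs with root state $q$. Let $\pi_i(q)$ be the minimum over trees with at most $i$ nodes on each branch. The vector $\pi_{i+1}$ is computed from $\pi_i$ by a fixed recurrence.

If some context has a negative run $q\to q$, then $\pi(q)=-\infty$ and $h$ is unbounded below. Otherwise, repeated states can be cut out of every branch without raising the weight, so $\pi=\pi_n$. Also, if $\pi_n=\pi_{n+1}$, then the recurrence gives $\pi=\pi_n$. Therefore $h$ is bounded below if and only if $\pi_n=\pi_{n+1}$. If this test fails, both questions of the lemma have a negative answer.

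**The upper bound.** Otherwise, add $\sum_i\pi(q_i)-\pi(q)$ to the weight of each transition $\sigma(q_1,\dots,q_k)\to q$, and add $\pi(q)$ to $\mathsf{fin}(q)$. This preserves $h$ and makes all transition weights nonnegative.

Now $h$ is bounded above if and only if, for some $N$, every tree in the domain has an accepting run with at most $N$ transitions of positive weight. Fact 4 decides this.

**Equivalence and disambiguation.** With nonnegative transition weights, each set $\{t:h(t)\le j\}$ is effectively regular, because an automaton can count the weight up to a threshold. So we can test whether $h$ is identically $0$.

If $h$ is bounded, we find an upper bound by testing $j=0,1,\dots$ in turn. We then build a deterministic tree automaton whose root state determines $h(t)$. Its product with $\mathcal U$, with $h(t)$ added to the final weight, is unambiguous and equivalent to $\mathcal A$. ∎

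## B Weights 0 and 1 Suffice

Add the same constant to all transition weights of $\mathcal A_{\mathcal M}$, so that they lie in $\{0,\dots,N\}$. This adds a fixed multiple of $|t|$ to every run on $t$. It therefore preserves both items of Theorem 7.3.

Next, insert a chain of $N$ unary symbols above every node. The new automaton takes an old transition of weight $w$ for free, remembers its target and $w$, and pays $1$ on each of the first $w$ symbols of the chain.

If the old spread is at most $B$, the new one is at most $2B+N$. So Item 1 still holds. A polynomially ambiguous WTA at bounded distance from the new function yields one for the old function: merge each node with its chain into a single transition of least weight. So Item 2 holds as well.

With weights $0$ and $1$, the value of a tree $t$ is $\min\{|X|:t\models\varphi(X)\}$. Here the MSO formula $\varphi$ says that $X$ is the set of nodes of weight $1$ in an accepting run. Determinizability is thus undecidable already for MSO-definable minimum-cardinality problems on trees.
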